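# A short proof of the projection theorem for macroscopic Hausdorff dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Daw and Seuret that almost every projection of a planar set $E$ has macroscopic Hausdorff dimension $\min\{\operatorname{Dim}E,1\}$. The proof applies to arbitrary sets in every dimension. It uses a greedy choice of finite sets, Tonelli's theorem and the Cauchy–Schwarz inequality, and needs no estimate of the interaction between different shells. The same lemmas give short proofs of the other two main theorems of Daw and Seuret, and a sharp bound for the set of exceptional directions.

## 1. Introduction

Throughout, **all balls are closed and have radius at least 1**. In $\mathbb R^d$ put $B_n=B(0,2^n)$, $S_0=B_0$, and $S_n=B_n\setminus B_{n-1}$ for $n\ge1$. For $E\subset\mathbb R^d$ and $s\ge0$ let

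$$
\nu_n^s(E)=\inf\Big\{\sum_i (r_i/2^n)^s:\ E\cap S_n\subset\bigcup_i B(x_i,r_i),\ x_i\in S_n\Big\},
\qquad \nu^s(E)=\sum_{n\ge1}\nu_n^s(E),
$$

where the covers are finite. The macroscopic Hausdorff dimension of Barlow and Taylor [2, 3] is

$$
\operatorname{Dim}E=\inf\{s\ge0:\ \nu^s(E)<\infty\}.
$$

Let $G(d,m)$ be the space of $m$-dimensional linear subspaces of $\mathbb R^d$, with its rotation-invariant probability measure $\gamma$. Let $\pi_V$ be the orthogonal projection onto $V$.

**Theorem A.** *Let $1\le m<d$ and let $E\subset\mathbb R^d$ be any set. For $\gamma$-almost every $V\in G(d,m)$,*

$$
\operatorname{Dim}\pi_VE=\min\{\operatorname{Dim}E,\,m\}.
$$

### Previous proofs

The case of Borel sets in the plane is the projection theorem of Daw and Seuret [4, Theorem 2.8], the large-scale analogue of Marstrand's theorem [9]. The difficulty special to large scales is that points from arbitrarily distant shells can project into the same shell.

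Daw and Seuret first prove an extraction theorem and a potential-theoretic criterion. They thin the set several times, using three lemmas on series, and then estimate the mutual energies of the projections of all pairs of shells. For the upper bound, the arXiv version of [4] asserts that Lipschitz maps do not increase $\operatorname{Dim}$. This fails even for projections (see the example in Section 2), so that half also needs an argument.

The only other proof I know is due to Li and Xi [8]. They obtain Theorem A for Borel sets and all $d,m$, as the endpoint case of a more general theorem on macroscopic intermediate dimensions. As they describe it, their proof combines a covering–capacity comparison, fractional-moment estimates for projected coverings, and a capacity-weighted retention of source shells. The resulting capacity profile is then identified with $\min\{\operatorname{Dim}E,m\}$.

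### What is new

The main contribution is the proof of Theorem A, which is complete in Sections 2 and 3. We remove the shells from the definition before projecting, in two ways (Lemma 1).

- **Upper bound.** One may use a single cover of $E$, in which $B(x,r)$ costs $(r/|x|)^s$. For $s<m$, projection multiplies this cost by a finite constant on average.
- **Lower bound.** One may replace the shells $S_n$ by the balls $B_n$, and $\pi_VB_n\subset B_n$. Each shell of $E$ then supplies its own term of the series for $\pi_VE$, however the projections of different shells overlap.

No selection of shells, cross-shell energy, extraction theorem or capacity profile is needed. Dropping the Borel hypothesis is only a convenience, and we do not treat the intermediate dimensions of [8].

Section 4 derives the potential and extraction theorems of [4] from the same lemmas. Section 5 proves a sharp bound on exceptional directions, which I have not seen elsewhere.

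**Borrowed ideas.** Averaging energies over projections is Kaufman's method [7], extended to higher dimensions by Mattila [10]; see [1, Lemma 3.1] for a version for Hausdorff content. Lemma 2 is the classical energy bound. Lemma 3(a) is a discrete Frostman lemma (compare [3] and [5, Proposition A.1]) for non-concentrated sets of Katz–Tao type [6]. We prove it by Vitali's selection argument. Lemma 1 is elementary, and I claim novelty only for its use here.

## 2. Three lemmas

For a bounded set $A$ and $s\ge0$ put

$$
H^s(A)=\inf\Big\{\sum_i r_i^s:\ A\subset\bigcup_iB(x_i,r_i)\Big\}.
$$

Since $r_i\ge1$, finite and countable covers give the same value. A ball that meets $S_n$ lies in a ball of twice the radius centred in $S_n$, so

$$
2^{-ns}H^s(E\cap S_n)\le\nu_n^s(E)\le 2^s\,2^{-ns}H^s(E\cap S_n). \tag{1}
$$

**Lemma 1.** *For $s>0$ and $E\subset\mathbb R^d$ the following are equivalent:*

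*(a) $\nu^s(E)<\infty$;*

*(b) $E$ has a countable cover by balls $B(x_i,r_i)$ with $x_i\neq0$ and $\sum_i(r_i/|x_i|)^s<\infty$;*

*(c) $\sum_{n\ge1}2^{-ns}H^s(E\cap B_n)<\infty$.*

*Proof.* (a)⇒(b). For each $n\ge1$ take a cover as in the definition of $\nu_n^s(E)$, of cost at most $\nu^s_n(E)+2^{-n}$. Its centres have norm at least $2^{n-1}$. Combine these covers, and add one ball with nonzero centre containing $S_0$.

(b)⇒(c). Cover $E\cap B_n$ by those balls that meet $B_n$. The series in (c) is then at most

$$
\sum_i r_i^s\sum_{n\ge1:\ B(x_i,r_i)\cap B_n\ne\emptyset}2^{-ns}.
$$

Each term of the outer sum is finite. All but finitely many $i$ satisfy $r_i\le|x_i|/2$. For these, the inner sum involves only $n$ with $2^n\ge|x_i|/2$, so the $i$-th term is at most $(2r_i/|x_i|)^s/(1-2^{-s})$. This is summable.

(c)⇒(a). Use (1) and $S_n\subset B_n$. ∎

By (b), if $\nu^s(E)$ is finite, then it is finite for all larger exponents. This also holds for $s=0$, since $E$ is then bounded. Thus $\nu^s(E)$ is finite for $s>\operatorname{Dim}E$ and infinite for $s<\operatorname{Dim}E$.

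The lemma also holds with open balls, and (b) shows that both conventions give the same dimension. A subset of a subspace $V$ has the same dimension in $V$ as in $\mathbb R^d$, by (1), because the centres of a cover can be projected onto $V$.

**Example.** The set $\{(k,2^k):k\in\mathbb N\}$ has dimension $0$, by (b) with unit balls. Its projection $\mathbb N$ onto the first axis has dimension $1$, since $H^1(\mathbb N\cap B_n)\ge2^n/3$.

For $t\ge0$ and a finite Borel measure $\mu$, define the kernel and energy

$$
K_t(z)=\max\{1,|z|\}^{-t},\qquad I_t(\mu)=\iint K_t(x-y)\,d\mu(x)\,d\mu(y).
$$

For a non-measurable set $A$, $\mu(A)$ denotes outer measure.

**Lemma 2.** *For every bounded set $A$, $\ \mu(A)^2\le2^tH^t(A)\,I_t(\mu)$.*

*Proof.* Given a finite cover of $A$ by balls $B(x_i,r_i)$, partition their union into Borel sets $U_i\subset B(x_i,r_i)$. For $x,y\in U_i$ we have $K_t(x-y)\ge(2r_i)^{-t}$. By Cauchy–Schwarz,

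$$
\mu(A)^2\le\Big(\sum_i(2r_i)^t\Big)\Big(\sum_i\frac{\mu(U_i)^2}{(2r_i)^t}\Big)\le 2^t\Big(\sum_ir_i^t\Big)I_t(\mu).
$$

Take the infimum over covers. ∎

Call a finite set **$s$-sparse** if every ball of radius $r\ge1$ contains at most $r^s$ of its points.

**Lemma 3.** *Let $s>0$.*

*(a) Every bounded set $A$ contains an $s$-sparse set $P$ with $H^s(A)\le2\cdot3^s\,\#P$.*

*(b) If $P$ is nonempty and $s$-sparse, and $0<t<s$, then the uniform probability measure $\lambda$ on $P$ satisfies $I_t(\lambda)\le\frac{s}{s-t}(\#P)^{-t/s}$.*

*Proof.* (a) Since $A$ lies in a ball, it has an $s$-sparse subset $P$ of largest cardinality. Call a ball *heavy* if, for some integer $k\ge1$, it has radius $(2k)^{1/s}$ and contains at least $k$ points of $P$.

Every $x\in A$ lies in a heavy ball. If $x\in P$, take $k=1$. Otherwise $P\cup\{x\}$ is not $s$-sparse, so some ball of radius $r$ contains $x$ and exactly $k$ points of $P$, where $k+1>r^s\ge1$. Then $k\ge1$ and $r^s<2k$, so we may enlarge this ball to a heavy one.

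Choose heavy balls successively, each of largest radius among those disjoint from the balls already chosen. Only finitely many radii occur, as $k\le\#P$. By disjointness, the integers $k_i$ of the chosen balls satisfy $\sum_i k_i\le\#P$, so the process stops. Every heavy ball meets a chosen ball of at least its own radius, namely the first one it meets. Hence the chosen balls, with radii tripled, cover $A$. This gives $H^s(A)\le3^s\sum_i2k_i\le2\cdot3^s\#P$.

(b) Fix $x\in P$ and list $P$ as $y_1,\dots,y_N$ in order of increasing distance from $x$. The ball about $x$ of radius $\max\{1,|x-y_j|\}$ contains at least $j$ points of $P$, so its radius is at least $j^{1/s}$. Therefore

$$
\frac1N\sum_{j=1}^NK_t(x-y_j)\le\frac1N\sum_{j=1}^Nj^{-t/s}\le\frac{s}{s-t}N^{-t/s}.
$$

Average over $x\in P$. ∎

We use Lemma 3 as follows. Suppose $s>0$ and $\nu^s(E)=\infty$. For $n\ge1$ choose $P_n\subset E\cap S_n$ by part (a), and put $a_n=2^{-ns}\#P_n$. Then $a_n\le1$, because $P_n\subset B_n$. Omit the indices for which $P_n$ is empty, and let $\lambda_n$ be the uniform probability measure on $P_n$. By (1) and Lemma 3, for $0<t<s$ and $C=s/(s-t)$,

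$$
\sum_na_n=\infty,\qquad 2^{nt}I_t(\lambda_n)\le Ca_n^{-t/s}\le\frac C{a_n}. \tag{2}
$$

## 3. Proof of Theorem A

We need one property of $\gamma$. For each $0<t<m$ there is $\kappa\in[1,\infty)$ such that

$$
\int|\pi_Vz|^{-t}\,d\gamma(V)\le\kappa|z|^{-t}\qquad(z\ne0). \tag{3}
$$

In the plane, $\kappa=\frac1\pi\int_0^\pi|\cos\theta|^{-t}d\theta$. In general, rotation invariance and homogeneity give equality in (3) for some $\kappa\in[1,\infty]$. Integrating over $z\in B_0$ gives

$$
\kappa\int_{B_0}|z|^{-t}dz=\int_{B_0}|(z_1,\dots,z_m)|^{-t}dz<\infty,
$$

so $\kappa$ is finite.

**Upper bound.** We always have $\operatorname{Dim}\pi_VE\le m$, because $O(2^{nm})$ unit balls cover $V\cap B_n$. Suppose $\operatorname{Dim}E<t<m$, and take a cover of $E$ as in Lemma 1(b), with exponent $t$. The balls $B(\pi_Vx_i,r_i)$ cover $\pi_VE$. By (3), with the convention $r/0=\infty$,

$$
\int\sum_i\Big(\frac{r_i}{|\pi_Vx_i|}\Big)^td\gamma(V)\le\kappa\sum_i\Big(\frac{r_i}{|x_i|}\Big)^t<\infty.
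$$

So the Borel set $Z_t$ on which the integrand is infinite is null. For $V\notin Z_t$, Lemma 1 gives $\operatorname{Dim}\pi_VE\le t$.

**Lower bound.** Suppose $0<t<\min\{\operatorname{Dim}E,m\}$. Choose $s$ with $t<s<\operatorname{Dim}E$, and take $a_n,\lambda_n$ as in (2). Let $\pi_V\lambda_n$ be the image of $\lambda_n$ under $\pi_V$, and put

$$
f_n(V)=2^{nt}I_t(\pi_V\lambda_n).
$$

This is a positive continuous function of $V$. By (3) and $K_t\le1$ we have $\int K_t(\pi_Vz)\,d\gamma(V)\le\kappa K_t(z)$ for all $z$. Hence (2) gives

$$
\int f_n\,d\gamma\le\frac{\kappa C}{a_n}.
$$

For $L\in\mathbb N$ let $\Theta_L=\{V:\sum_n1/f_n(V)\le L\}$. By Cauchy–Schwarz,

$$
a_n\,\gamma(\Theta_L)^2\le a_n\int_{\Theta_L} f_n\,d\gamma\int_{\Theta_L}\frac{d\gamma}{f_n}\le\kappa C\int_{\Theta_L}\frac{d\gamma}{f_n}.
$$

Summing over $n$ gives $\gamma(\Theta_L)^2\sum_na_n\le\kappa CL$. Since $\sum_n a_n=\infty$, the Borel set $Z_t=\bigcup_L\Theta_L$ is null.

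The probability measure $\pi_V\lambda_n$ is carried by $(\pi_VE)\cap B_n$. So for $V\notin Z_t$, Lemma 2 gives

$$
\sum_n2^{-nt}H^t\big((\pi_VE)\cap B_n\big)\ge2^{-t}\sum_n\frac1{f_n(V)}=\infty.
$$

By Lemma 1, $\operatorname{Dim}\pi_VE\ge t$.

The equality in Theorem A now holds for every $V$ outside the null sets $Z_t$, where $t$ runs over the rationals in $(0,m)$ other than $\operatorname{Dim}E$. ∎

## 4. The potential and extraction theorems

Parts (i) and (ii) below are [4, Theorem 2.7], and part (iii) is [4, Theorem 2.4].

**Theorem B.** *Let $E\subset\mathbb R^d$ and $s\ge0$.*

*(i) If a Radon measure $\mu$ satisfies $\mu(E)=\infty$ and $\sum_{n\ge0}2^{ns}I_s(\mu|_{S_n})<\infty$, then $\nu^s(E)=\infty$, and so $\operatorname{Dim}E\ge s$.*

*(ii) If $\nu^s(E)=\infty$ and $0<t<s$, there is a Radon measure $\mu$ with $\mu(E)=\infty$ and $\sum_{n\ge0}2^{nt}I_t(\mu|_{S_n})<\infty$.*

*(iii) If $\nu^s(E)=\infty$, there is $F\subset E$ with $\operatorname{Dim}F=s$ and $\nu^s(F)<\infty$.*

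*Proof.* (i) By Lemma 2 and Cauchy–Schwarz,

$$
\mu(E)\le\sum_{n\ge0}\mu(E\cap S_n)\le\Big(2^s\sum_{n\ge0}2^{-ns}H^s(E\cap S_n)\Big)^{1/2}\Big(\sum_{n\ge0}2^{ns}I_s(\mu|_{S_n})\Big)^{1/2}.
$$

The first series on the right must therefore diverge. Apply (1).

For (ii) and (iii) we may assume $s>0$: when $s=0$, (ii) is vacuous and a single point serves in (iii). Take $P_n,a_n,\lambda_n$ as in (2). Split the indices into consecutive finite blocks $J_1,J_2,\dots$ with $\sigma_k:=\sum_{n\in J_k}a_n\ge k^2$.

(ii) Put $\mu=\sum_k\sum_{n\in J_k}(a_n/\sigma_k)\lambda_n$. This measure is locally finite. Each block gives mass $1$ to $E$, so $\mu(E)=\infty$. By (2),

$$
\sum_n2^{nt}I_t(\mu|_{S_n})\le C\sum_k\sum_{n\in J_k}\frac{a_n}{\sigma_k^2}=C\sum_k\frac1{\sigma_k}<\infty.
$$

(iii) Let $w_k=1/(k\log^2(k+2))$. Then $w_k\le1$ and $\sum_k w_k<\infty$, while $\sum_k w_k^p=\infty$ for $0<p<1$. For $n\in J_k$ choose $Q_n\subset P_n$ with $\lceil w_k\#P_n/\sigma_k\rceil$ points. Put $F=\bigcup_nQ_n$ and $b_n=2^{-ns}\#Q_n$. Covering by unit balls gives

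$$
\nu^s(F)\le\sum_nb_n\le\sum_kw_k+\sum_n2^{-ns}<\infty.
$$

Now let $0<t<s$. Each $Q_n$ is $s$-sparse, so (1) and Lemmas 2 and 3(b) give $\nu_n^t(F)\ge c\,b_n^{t/s}$, where $c=2^{-t}(s-t)/s$. Since $u\mapsto u^{t/s}$ is subadditive,

$$
\nu^t(F)\ge c\sum_k\Big(\sum_{n\in J_k}b_n\Big)^{t/s}\ge c\sum_kw_k^{t/s}=\infty.
$$

Hence $\operatorname{Dim}F=s$. ∎

## 5. Exceptional directions

For $\theta\in[0,\pi)$ let $\pi_\theta$ be the projection onto the line $L_\theta\subset\mathbb R^2$ of angle $\theta$. Write $\dim_H$ for ordinary Hausdorff dimension. The following analogue of Kaufman's bound [7] covers both the directions in which the dimension drops and those in which it rises.

**Theorem C.** *Let $0\le\alpha<1$. If $E\subset\mathbb R^2$ and $\operatorname{Dim}E=\alpha$, then*

$$
\dim_H\{\theta:\operatorname{Dim}\pi_\theta E\ne\alpha\}\le\alpha.
$$

*Conversely, for every $\Theta\subset[0,\pi)$ with $\dim_H\Theta=\alpha$ there is $E\subset\mathbb R^2$ with $\operatorname{Dim}E=\alpha$ and $\pi_\theta E=L_\theta$ for all $\theta\in\Theta$.*

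Here, and only here, we use the classical Frostman lemma [11, Theorem 8.8]. It says that a Borel set $Z\subset\mathbb R$ with $\dim_HZ>u>0$ carries a probability measure $\eta$ with $\eta(J)\le M|J|^u$ for all intervals $J$ and some constant $M$.

*Proof.* Let $t\in(0,1)\setminus\{\alpha\}$. The Borel set $Z_t$ of Section 3 was defined without reference to $\gamma$. The argument there shows that it is null for every probability measure satisfying (3) with some finite $\kappa$.

Suppose $\dim_HZ_t>u>t$, and take $\eta$ on $Z_t$ from Frostman's lemma. Then $\eta\{\theta:|\cos(\theta-\varphi)|\le\delta\}=O(\delta^u)$, uniformly in $\varphi$. Summing over dyadic $\delta$ shows that $\eta$ satisfies (3). This contradicts $\eta(Z_t)=1$, so $\dim_HZ_t\le t$.

The set where $\operatorname{Dim}\pi_\theta E<\alpha$ lies in the union of the $Z_t$ over rational $t\in(0,\alpha)$. For rational $\beta\in(\alpha,1)$, the set where $\operatorname{Dim}\pi_\theta E>\beta$ lies in $Z_t$ for every $t\in(\alpha,\beta)$. Thus the exceptional set is a countable union of sets of Hausdorff dimension at most $\alpha$.

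For the converse, cover $\Theta$, for each $k\ge1$, by intervals of positive lengths $\rho$ with $\sum\rho^{\alpha+1/k}\le2^{-k}$. List the intervals of all these covers, with repetitions, as $J_1,J_2,\dots$, and let $\rho_i=|J_i|$. Then $\sum_i\rho_i^s<\infty$ for all $s>\alpha$, and every $\theta\in\Theta$ lies in $J_i$ for infinitely many $i$.

Pick $\theta_i\in J_i$ and $x_i\perp L_{\theta_i}$ with $|x_i|=i/\rho_i$, and put $E=\bigcup_iB(x_i,2i)$. By Lemma 1, $\operatorname{Dim}E\le\alpha$. If $\theta\in J_i$, then $|\pi_\theta x_i|\le\rho_i|x_i|=i$, so $\pi_\theta E\supset L_\theta\cap B(0,i)$. Hence $\pi_\theta E=L_\theta$ for every $\theta\in\Theta$. The first part now gives $\alpha=\dim_H\Theta\le\operatorname{Dim}E$. ∎
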